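\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{latexsym}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{deff}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\Rim}{\mathrm{Rim}}
\newcommand{\Tet}{\mathrm{Tet}}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

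\begin{document}

\title[Traces, circle packings and the volume conjecture]{Traces on quantized moduli spaces at roots of unity, circle packings and the volume conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\Sigma$ be a closed, connected, oriented surface of genus $g\geq2$. The functions on the moduli space of flat $SU(2)$ connections on $\Sigma$ have a $q$-deformation, the Kauffman bracket skein algebra. For $|q|<1$, traces on such deformations were constructed by Roche and Szenes \cite{RS} for punctured surfaces, and by Bullock, Frohman and Kania-Bartoszy\'nska \cite{BFK} for closed ones. They are series whose $\lambda$th term is eventually rational in $q^\lambda$. Near $q=1$ they reflect the geometry of the compact moduli space: its symplectic volume and its Verlinde polynomial.

In this paper we set $q=e^{\pi i/N}$ with $N$ odd, and sum the same terms over one period in $\lambda$. This gives a trace $\Tr_N^\xi$ depending on a parameter $\xi$. We show that it computes \emph{hyperbolic} geometry.

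Let $\Gamma\subset\Sigma$ be the trivalent graph dual to a simplicial triangulation. Denote by $\Gamma_N$ the spin network obtained by coloring its edges with the $N$-dimensional representation. Our main result is the volume conjecture for all these graphs:
\begin{equation}\label{eq:intro1}
\Tr_N^\xi(\Gamma_N)\sim K\,N^{-|E|/2}\exp\Bigl(\frac N{2\pi}\Vol(\Sigma\times S^1\setminus\Gamma)\Bigr),\qquad N\to\infty .
\end{equation}
Here $E$ is the set of edges and $K>0$ is an explicit constant.

The trace also recovers the hyperbolic structure itself. By Thurston's theorem, exactly one hyperbolic metric on $\Sigma$ carries a circle packing with the combinatorics of $\Gamma$. For every multicurve $\gamma$ which is null-homologous modulo 2 we prove
\begin{equation}\label{eq:intro2}
\lim_{N\to\infty}\frac{\Tr_N^\xi(\Gamma_N\gamma)}{\Tr_N^\xi(\Gamma_N)}=\prod_{c\subset\gamma}2\cosh\frac{\len(c)}2,
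\end{equation}
where $\len(c)$ is the geodesic length of the component $c$ in that metric. It follows that every point of Teichm\"uller space is a limit of such functionals.

Both statements come from an exact formula, valid for each $N$. It writes $\Tr_N^\xi(\Gamma_N\gamma)$ as a finite sum indexed by the \emph{branched} circle packings of $\Gamma$, and we find the asymptotics of every term. The degree in $\xi$ records the Euler class of the holonomy. Thus the non-Fuchsian components of the $PSL_2(\R)$ character variety appear as well.

The volume conjecture is due to Kashaev \cite{Ka} and H. and J. Murakami \cite{MM}. It was extended to trivalent graphs by van der Veen \cite{vdV}, and to other 3-manifolds in \cite{Co,CGP}. The hyperbolic pieces of the infinite families treated in \cite{Co,vdV} are glued from regular ideal octahedra. There, as in the cases of the polyhedral conjecture proved in \cite{CGV}, the invariant reduces to a product of $6j$-symbols. When many colors have to be summed, the terms are in general exponentially larger than their sum. The results known to us in that situation concern small cone angles \cite{Ya}, long Dehn fillings \cite{MWYY,Sh}, or families with few summation variables such as \cite{MWY}. A general theorem is available for the state integrals of the non-compact quantum group \cite{LMSWY}. In \eqref{eq:intro1} the sum is finite, there is one variable for each face of an arbitrary graph, and no parameter is assumed small.

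The proof has two ingredients. First, on the colors that occur, the $6j$-symbol is the restriction of a Laurent polynomial with \emph{positive} coefficients. Its exponents behave like the angles of a hyperbolic triangle; this is reminiscent of Barrett's Fourier self-duality \cite{Ba}. Second, Weyl antisymmetry cancels all terms in which the angles around some face add up to zero. A cancellation of this kind appears for twist knots in \cite{CZ}. What remains is governed by a variational principle for circle packings of the type found by Colin de Verdi\`ere \cite{CdV} and Rivin \cite{Ri}.

\textsc{Contents of the paper}. In \S\ref{sec:trace} we define the trace and prove that it is cyclic. In \S\ref{sec:packings} we collect the facts about circle packings and volumes in the form we need. The exact formula is in \S\ref{sec:exact}. The main theorem is proved in \S\ref{sec:asymp}, where we also treat punctures and links. In \S\ref{sec:conclusion} we draw the consequence for Teichm\"uller space and say what remains open. The recoupling computations are in the Appendix, \S\ref{sec:appendix}.

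\tableofcontents

\section{The trace}\label{sec:trace}

\subsection{Notation and preliminaries}
\begin{itemize}
\item $N=2h+1\geq3$ is odd, $n=N-1$, $A=e^{\pi i/2N}$ and $q=A^2$.
\item We write $\{x\}=x-x^{-1}$, $s=\{q\}$, $[k]=\{q^k\}/s$ and $\Delta_a=(-1)^a[a+1]$. Factorials $[k]!$ and binomials $\qb hk$ are formed from $[k]$.
\item $\chi_m(\xi)=\{\xi^m\}/\{\xi\}$ is the character of the $m$-dimensional representation of $SU(2)$. The Euler characteristic is denoted by $\eu$.
\item $\Lambda(t)=-\int_0^t\log|2\sin u|\,du$ is the Lobachevsky function.
\item $\mathcal S(\Sigma)$ is the Kauffman bracket skein algebra with parameter $A$. It has a basis of \emph{multicurves}: disjoint unions of non-contractible simple closed curves. A multicurve is \emph{even} if its class in $H_1(\Sigma,\Z/2)$ vanishes.
\end{itemize}
At our root of unity $[N-k]=[k]>0$ for $0<k<N$. Moreover, for $0\le k\le n$,
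\begin{equation}\label{eq:root}
[k]!\,[n-k]!=[n]!=\frac{(-1)^hN}{s^n},\qquad\prod_{j=-h}^h\{q^jy\}=\{y^N\}.
\end{equation}

\subsection{Definition and cyclicity}
Let $D\subset\Sigma$ be a disjoint union of simple closed curves, and call the components of its complement \emph{regions}. Inside the unit disc, the trace of \cite{BFK} is the shadow sum $\sum\prod_R\Delta_{a_R}^{\eu(R)}$. It runs over all labelings of the regions by integers $a_R\geq0$ which differ by one across $D$ (cf. \cite{FK}). For empty $D$ this is $\sum_\lambda[\lambda]^{2-2g}$, the closed surface form of the $q$-volume series of \cite{RS}. At a root of unity the terms are periodic in $\lambda=a+1$ and have poles. We therefore move $\lambda$ off the integers and keep one period.

\begin{deff}
Let $\xi\in\C^*\setminus\{\pm1\}$. A \emph{height} is a number $x$ with $x^N=\pm\xi$. It is \emph{black} if $x^N=\xi$ and \emph{white} otherwise. Put $d(x)=\{x\}/\{x^N\}$ and
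\begin{equation}\label{eq:def}
\Tr_N^\xi(D)=\frac{N^{g-1}}2\sum_x\prod_Rd(x_R)^{\eu(R)}.
\end{equation}
The sum is over all assignments of heights to the regions whose ratios across $D$ are $q^{\pm1}$.
\end{deff}

\begin{prop}\label{thm:cyclic}
Formula \eqref{eq:def} defines a cyclic functional on $\mathcal S(\Sigma)$. It is invariant under the mapping class group and vanishes on multicurves which are not even.
\end{prop}
\emph{Proof}: An innermost contractible circle contributes the factor
\[
\frac{d(qx)+d(q^{-1}x)}{d(x)}=-q-q^{-1},
\]
so the functional is well defined. Invariance is clear. The color of the height changes across $D$, which gives the vanishing.

Let $\gamma,\gamma'$ be transverse multicurves, and orient $\gamma$. At a crossing, let $x_1,x_2$ be the heights to the left and right of $\gamma$ before the crossing, and $x_4,x_3$ those after it. A smoothing joins two opposite corners by a band, and lowers the Euler characteristic by one. Hence the traces of $\gamma\gamma'$ and $\gamma'\gamma$ are given by \eqref{eq:def} for the regions of $\gamma\cup\gamma'$, with an extra factor
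\[
W_\pm=A^{\pm1}\frac{\delta_{x_1,x_3}}{d(x_1)}+A^{\mp1}\frac{\delta_{x_2,x_4}}{d(x_2)}
\]
at each crossing. One product has $W_+$ at every crossing, and the other has $W_-$.

To an arc of $\gamma$ with height $x$ on its left and $q^\eps x$ on its right assign $w=Ax^\eps$. We claim that $W_+=(w_{\rm in}/w_{\rm out})W_-$. If only $x_1=x_3$, both ratios are $q$. If only $x_2=x_4$, both are $q^{-1}$. If both equalities hold, then $w_{\rm out}=w_{\rm in}^{-1}$, and up to a common factor $W_\pm$ equals $A^{\pm1}\{x_2\}-A^{\mp1}\{x_1\}=\eps s\,w_{\rm in}^{\pm1}$. This proves the claim. The factors $w_{\rm in}/w_{\rm out}$ cancel along each component of $\gamma$. $\Box$

\begin{rem}\label{rem:cgp}
The sum \eqref{eq:def} is a height model on a cycle, in the manner of Pasquier \cite{Pa}. Up to a constant, $d(x)$ is the modified dimension used in \cite{CGP}. The value
\[
\Tr_N^\xi(1)=N^{g-1}\sum_{x^N=\xi}\bigl(\{\xi\}/\{x\}\bigr)^{2g-2}
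\]
is the graded Verlinde formula of \cite{BCGP}, and equals $N^{3g-3}$ at $\xi=1$. We expect $\Tr_N^\xi$ to be, up to normalization, the surgery invariant of \cite{CGP} for links in $\Sigma\times S^1$. We neither prove nor use this.
\end{rem}

\subsection{Graphs}
Let $\Gamma\subset\Sigma$ be a trivalent graph whose faces are open discs. Denote its sets of vertices, edges and faces by $V,E,F$. Thus $|V|$ is even, $|E|=3|V|/2$ and $|F|-|V|/2=2-2g$.

Replace each edge by $n$ parallel strands carrying the Jones--Wenzl idempotent, which exists because $[n]!\neq0$. Join these at each vertex by three bundles of $h$ arcs. The result is the element $\Gamma_N\in\mathcal S(\Sigma)$.

\begin{deff}
For $I\subset F$ let $V(I)$ be the set of vertices incident to a face in $I$. A vector $\Theta\in\R_{>0}^F$ is \emph{admissible} if
\begin{equation}\label{eq:adm}
\sum_{f\in I}\Theta_f<\pi|V(I)|\qquad\text{for every nonempty }I\subset F.
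\end{equation}
The graph $\Gamma$ is \emph{hyperbolic} if $(2\pi,\dots,2\pi)$ is admissible.
\end{deff}

Suppose that the dual triangulation is simplicial. By Thurston's theorem \cite[\S13.7]{Th} it is then realized by geodesic triangles in a hyperbolic metric on $\Sigma$. Each triangle has angle sum less than $\pi$, so $\Gamma$ is hyperbolic. Graphs with a single face are hyperbolic too.

\section{Circle packings}\label{sec:packings}

The existence theorem of this section is classical \cite{Th,CdV,CL}; for branched packings see also \cite{BS}. We give the proof because we need the particular functional that appears in it.

\subsection{One triangle}
On the octahedron $\cO=\{\alpha\in\R^3\,|\,\sum|\alpha_i|\leq\pi\}$ define
\begin{equation}\label{eq:V}
\cV(\alpha)=\sum_{\pm,\pm,\pm}\Lambda\Bigl(\frac{\pi\pm\alpha_1\pm\alpha_2\pm\alpha_3}4\Bigr).
\end{equation}
Suppose that the $\alpha_i$ are the angles of a triangle $t\subset\mathbb H^2\subset\mathbb H^3$. Its vertices are the centers of three mutually tangent discs, of radii $r_i$. Define $\ell_i>0$ by
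\begin{equation}\label{eq:ell}
\sinh\ell_i\sinh r_i=1.
\end{equation}
Equivalently, $\coth\ell_i=\cosh r_i$, or $e^{\ell_i}=\coth(r_i/2)$.

Fix one side of $\mathbb H^2$. The normal geodesics on this side carry a disc of radius $r_i$ to a disc at infinity. The latter bounds a half-space at distance $\ell_i$ from $\mathbb H^2$. From the infinite prism over $t$ remove the half-spaces of the three vertex discs and that of the inscribed disc. We call the remaining polyhedron the \emph{block} of $t$.

The block has eight faces, and three ideal vertices lying over the points of tangency. Its three vertical edges have lengths $\ell_i$ and dihedral angles $\alpha_i$. All its other dihedral angles are right.

\begin{lemma}\label{thm:triangle}
\begin{enumerate}
\item The function $\cV$ is continuous on $\cO$ and even in each variable. In the interior its Hessian satisfies $\cV''\leq-\frac12\,\mathrm{Id}$. At a boundary point, its derivative toward the interior is $+\infty$.
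\item If $\alpha$ is the triple of angles of a hyperbolic triangle, then $2\,\partial\cV/\partial\alpha_i=-\ell_i$.
\item In that case $\cV(\alpha)$ is the volume of the block.
\end{enumerate}
\end{lemma}
\emph{Proof}: (1). We have $\cV=\sum_{\pm,\pm}\varphi(\alpha_1\pm\alpha_2\pm\alpha_3)$, where $\varphi(\sigma)=\Lambda(\frac{\pi+\sigma}4)+\Lambda(\frac{\pi-\sigma}4)$. The claims follow from
\[
\varphi'(\sigma)=-\frac14\log\tan\frac{\pi+\sigma}4,\qquad\varphi''(\sigma)=-\frac1{8\cos(\sigma/2)}.
\]
(2). Put $C_i=\cos(\alpha_i/2)$ and $S_i=\sin(\alpha_i/2)$. The product formula for sines gives
\[
\exp\Bigl(-4\frac{\partial\cV}{\partial\alpha_1}\Bigr)=\prod_{\pm,\pm}\frac{\sin\frac{\pi+\alpha_1\pm\alpha_2\pm\alpha_3}4}{\sin\frac{\pi-\alpha_1\pm\alpha_2\pm\alpha_3}4}
=\frac{C_2^2+C_3^2-C_1^2+2S_1C_2C_3}{C_2^2+C_3^2-C_1^2-2S_1C_2C_3}.
\]
Cut $t$ into six right triangles at its incenter. They have legs $r_i$ and $\varrho$, the inradius, and angles $\alpha_i/2$ and $\phi_i$, where $\phi_1+\phi_2+\phi_3=\pi$. Hyperbolic trigonometry gives $C_i=\cosh\varrho\,\sin\phi_i$ and $\cos\phi_i=S_i\cosh r_i$.

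By the first equation, the $C_i$ are the sides of a Euclidean triangle with angles $\phi_i$. Hence $C_2^2+C_3^2-C_1^2=2S_1C_2C_3\cosh r_1$. The ratio above is therefore $\coth^2(r_1/2)=e^{2\ell_1}$.\\
(3). By (2) and Schl\"afli's formula, the volume of the block differs from $\cV$ by a constant. The block is a truncated tetrahedron, whose volume is continuous up to zero angles \cite{Us}. As $\alpha\to0$ it becomes the regular ideal octahedron, of volume $8\Lambda(\pi/4)=\cV(0)$. $\Box$

\subsection{Packings and volumes}
A \emph{packing} of $\Gamma$ is a choice of radii $r\in\R_{>0}^F$. It makes each triangle of the dual triangulation a hyperbolic triangle with sides $r_f+r_{f'}$. We obtain a hyperbolic metric on $\Sigma$ with a cone point at the center of each face.

A vector $\alpha=(\alpha_v)\in(\R^3)^V$ has one entry for each corner of $\Gamma$. Denote by $\partial\alpha\in\R^F$ the sums of its entries over the corners of each face, and put $\cV(\alpha)=\sum_v\cV(\alpha_v)$.

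\begin{prop}\label{thm:packing}
For admissible $\Theta$ there is a unique packing with cone angles $\Theta$, and it depends smoothly on $\Theta$. Let $\alpha$ be its vector of angles, define $\ell\in\R_{>0}^F$ by \eqref{eq:ell}, and put $\Vol(\Theta)=2\cV(\alpha)$. Then for every $\alpha'\in\cO^V$
\begin{equation}\label{eq:concave}
2\cV(\alpha')\leq\Vol(\Theta)-\ell\cdot(\partial\alpha'-\Theta)-\tfrac12|\alpha'-\alpha|^2.
\end{equation}
In particular, $\Vol(\Theta)$ is strictly decreasing in each $\Theta_f$.
\end{prop}
\emph{Proof}: For $\ell\in\R^3$ let $\cW(\ell)=\max_{\cO}(2\cV(\alpha)+\ell\cdot\alpha)$. By Lemma \ref{thm:triangle} (1), the maximum is attained at a unique interior point $\alpha=\nabla\cW(\ell)$. The function $\cW$ is smooth, has positive definite Hessian and is even in each variable. So $\alpha_i$ has the sign of $\ell_i$. Also $\cW(\ell)\geq\pi\max|\ell_i|-\mathrm{const}$.

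For $\ell\in\R^F$ let $\ell_v\in\R^3$ be its values at the corners of $v$. If $\ell\neq0$, then \eqref{eq:adm} gives
\[
\pi\sum_v\max_i|\ell_{v,i}|=\pi\int_0^\infty\bigl|V(\{f\,|\,|\ell_f|>t\})\bigr|\,dt>\sum_f\Theta_f|\ell_f|.
\]
Hence $\sum_v\cW(\ell_v)-\Theta\cdot\ell$ is proper and has a non-degenerate minimum. At this point the vectors $\alpha_v=\nabla\cW(\ell_v)$ satisfy $\partial\alpha=\Theta$. Since $\Theta_f>0$, all $\ell_f$ and all entries of $\alpha$ are positive.

By Lemma \ref{thm:triangle} (2), the radii of the triangle with angles $\alpha_v$ are given by $\ell_v$ through \eqref{eq:ell}. Thus the triangles fit together into a packing. Inequality \eqref{eq:concave} is Taylor's formula combined with Lemma \ref{thm:triangle} (1) and (2), and it implies uniqueness. $\Box$

Glue the blocks of the packing along their vertical faces. The result is $\Sigma\times[0,1]$ with one point of $\Sigma\times\{1\}$ removed for each edge. Its bottom is totally geodesic. Its top consists of an ideal polygon for each face of $\Gamma$ and an ideal triangle for each vertex, meeting at right angles.

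Now double along the bottom and along the polygons. We obtain the complement of $\Gamma$ in $\Sigma\times S^1$, with an annular cusp around each edge and a totally geodesic thrice-punctured sphere around each vertex. It has cone angle $\Theta_f$ along the vertical circle through the center of $f$, and its volume is $\Vol(\Theta)$. On the sphere this construction is due to Agol and D. Thurston \cite[Appendix]{La}.

When all $\Theta_f=2\pi$ the structure is non-singular, and it is unique by Mostow rigidity applied to the double. Its volume is the volume of the graph complement in the sense of \cite{vdV}:
\[
\Vol(\Sigma\times S^1\setminus\Gamma)=\Vol(2\pi,\dots,2\pi).
\]

If $\Theta=2\pi m$ with $m\in\Z_{\geq1}^F$, we speak of a \emph{branched packing}, with total branching $\br(m)=\sum_f(m_f-1)$. It has a holonomy $\rho_m:\pi_1(\Sigma)\to PSL_2(\R)$. Its area is $2\pi(2g-2-\br(m))$, so the Euler number of $\rho_m$ has absolute value $2g-2-\br(m)$. We will need the finite set
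\[
\cB=\{m\in\Z_{\geq1}^F\,|\,2\pi m\text{ is admissible and }\br(m)\text{ is even}\}.
\]

\section{The exact formula}\label{sec:exact}

\subsection{The polynomial of a vertex}
Define
\begin{equation}\label{eq:Psi}
\Psi(x_1,x_2,x_3)=\sum_{\substack{0\leq k_0,\dots,k_3\leq h\\k_0+k_1+k_2+k_3=2h}}\qb h{k_0}\qb h{k_1}\qb h{k_2}\qb h{k_3}\prod_{i=1}^3x_i^{k_0+k_i-h}.
\end{equation}
The exponents which occur are the $\nu\in\Z^3$ with $\sum|\nu_i|\leq h$ and $\sum\nu_i\equiv h\bmod2$. The coefficient of $x^\nu$ is
\begin{equation}\label{eq:c}
c(\nu)=[h]!^4\Big/\prod_{\pm,\pm,\pm}\Bigl[\frac{h\pm\nu_1\pm\nu_2\pm\nu_3}2\Bigr]!\;>0.
\end{equation}
In particular, $\Psi$ does not change when any one variable is inverted.

\subsection{The state sum}\label{sec:statesum}
Let $\gamma$ be an even multicurve, possibly empty. Color $\Sigma\setminus\gamma$ black and white so that the color changes across $\gamma$, and orient $\gamma$ with black on its left. If $\gamma$ is empty, color everything black. Make $\gamma$ transverse to $\Gamma$. Every component of $\gamma$ meets $\Gamma$, since the faces are discs.

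The graph $\Gamma$ cuts $\gamma$ into \emph{arcs}, and $\gamma$ cuts the faces into discs called \emph{pieces}. After an isotopy of $\gamma$ we may assume that each face contains a black piece. Choose one, and call it the \emph{base} of the face. Let $\beta_0$ be the number of black pieces which are not bases.

Take a variable $x_f$ for each face and a sign $\eps_j$ for each arc. These determine a monomial $x_R$ for each piece, as follows. The base of $f$ gets $x_f$. If the piece on the left of the arc $j$ has $x_j$, then the one on its right has $x_j'=q^{\eps_j}x_j$.

Put $w_j=Ax_j^{\eps_j}$, let $j^+$ be the arc following $j$, and let $x_v$ be the triple of monomials at the corners of $v$. Define
\begin{equation}\label{eq:Omega}
\Omega_\gamma(x)=(-1)^{\beta_0}\sum_\eps\prod_v\Psi(x_v)\prod_R\{x_R\}\prod_j\frac{-i\eps_j\,(w_{j^+}+w_j^{-1})}{\{x_j\}\{x_j'\}}.
\end{equation}
For empty $\gamma$ this is simply $\prod_v\Psi(x_v)\prod_f\{x_f\}$.

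\begin{prop}\label{thm:statesum}
On a surface of any genus,
\[
\Tr_N^\xi(\Gamma_N\gamma)=\frac{N^{1-g}}{(N\{\xi\})^{|F|}}\sum_{x_f^N=\xi}\Omega_\gamma(x).
\]
\end{prop}
The proof is given in \S\ref{sec:appendix}.

\begin{example}
Take $N=3$ and the theta graph on the torus. Then $\Psi=\sum_i(x_i+x_i^{-1})$ and $\Omega=9\{x\}(x+x^{-1})^2$, so the formula gives $9$. Expanding the three idempotents and applying \eqref{eq:def} directly gives $3-9+18-3=9$.
\end{example}

\begin{lemma}\label{thm:poly}
\begin{enumerate}
\item $\Omega_\gamma$ is a Laurent polynomial, and it changes sign when any one $x_f$ is inverted.
\item $\Omega_\gamma(-x)=(-1)^{|F|}\Omega_\gamma(x)$.
\item For $I\subset F$, its total degree in the variables $x_f$, $f\in I$, is at most $|I|+h|V(I)|$.
\end{enumerate}
\end{lemma}
\emph{Proof}: (1). Call a Laurent polynomial $\phi$ symmetric if $\phi(x^{-1})=\phi(x)$. The product of the $\Psi$'s is a linear combination of products $\prod_R\phi_R(x_R)$ with all $\phi_R$ symmetric. The product of the factors $w_{j^+}+w_j^{-1}$ is a sum of monomials $\prod_jw_j^{k_j}$ with $|k_j|\leq1$. For each such term, the sum over $\eps$ factors over the faces.

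The pieces of a face form a tree. Let $R$ be a leaf other than the base, attached by the arc $j$ to a piece with monomial $x$. Summing over $\eps_j$ gives a constant multiple of
\[
\frac1{\{x\}}\sum_{\eps}\eps\,\phi_R(q^{\pm\eps}x)\,(A^{\pm1}x^\eps)^{k_j},
\]
where the sign $\pm$ depends on the color of $R$. The sum changes sign under $x\mapsto x^{-1}$. So the quotient is a symmetric Laurent polynomial, which we absorb into the neighboring piece. When only the base is left, we have $\{x_f\}$ times a symmetric polynomial.

Statements (2) and (3) can be checked term by term in \eqref{eq:Omega}. Each face has one more piece than it has arcs, $|V|$ is even, and the exponents of $\Psi$ satisfy $\sum|\nu_i|\leq h$ and $\sum\nu_i\equiv h$. $\Box$

\subsection{The sum over branched packings}
For $m\in\Z_{\geq1}^F$ put
\[
Z_m(\gamma)=N^{1-g}\cdot\Bigl(\text{the coefficient of }\prod_fx_f^{Nm_f}\text{ in }\Omega_\gamma\Bigr).
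\]

\begin{thm}\label{thm:exact}
Let $\Gamma$ be hyperbolic. For every odd $N\geq3$ and every even multicurve $\gamma$,
\begin{equation}\label{eq:exact}
\Tr_N^\xi(\Gamma_N\gamma)=\sum_{m\in\cB}Z_m(\gamma)\prod_{f\in F}\chi_{m_f}(\xi).
\end{equation}
In particular, the left side is a Laurent polynomial in $\xi$, and so is defined on all of $\C^*$.
\end{thm}
\emph{Proof}: Averaging over $x_f^N=\xi$ keeps the monomials $x^{Nm}$, $m\in\Z^F$, of $\Omega_\gamma$. By Lemma \ref{thm:poly} (1), those with some $m_f=0$ are absent. The others combine into the products $\prod_f\{\xi^{m_f}\}$ with all $m_f\geq1$. This gives \eqref{eq:exact} with the sum taken over $\Z_{\geq1}^F$.

Suppose that $Z_m(\gamma)\neq0$. By part (2) of the Lemma, $\br(m)$ is even. By part (3), $N\sum_Im_f\leq|I|+h|V(I)|$, that is,
\[
N\Bigl(2\sum_{f\in I}m_f-|V(I)|\Bigr)\leq2|I|-|V(I)|.
\]
For nonempty $I$ the right side is negative, because $\Gamma$ is hyperbolic. Hence $2\pi m$ is admissible. $\Box$

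\section{Asymptotics}\label{sec:asymp}

We first define the classical value of $\gamma$ at a branched packing $m$. Place the center of each face in its base. Developing the unit tangent vector of a component $c\subset\gamma$ gives a path in $PSL_2(\R)$, from the identity to a conjugate of $\rho_m(c)$. Lift this path to $SL_2(\R)$ and take the trace of its endpoint. Let $\langle\gamma\rangle_m$ be the product of these traces over the components.

Up to sign, $\langle\gamma\rangle_m=\prod_c\mathrm{tr}\,\rho_m(c)$. For the unbranched packing $m=\mathbf1$, each component is isotopic to a geodesic, and therefore
\begin{equation}\label{eq:geod}
\langle\gamma\rangle_{\mathbf 1}=\prod_{c\subset\gamma}2\cosh\frac{\len(c)}2.
\end{equation}

The following theorem is our main result. Throughout, $N$ tends to infinity through odd values.

\begin{thm}\label{thm:main}
Let $\Gamma$ be a hyperbolic graph and $\gamma$ an even multicurve.
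\begin{enumerate}
\item For every $m\in\cB$,
\[
Z_m(\gamma)=K_m\,N^{-|E|/2}\,e^{N\Vol(2\pi m)/2\pi}\bigl(\langle\gamma\rangle_m+o(1)\bigr),
\]
where $K_m>0$ is the constant \eqref{eq:K}.
\item Formulas \eqref{eq:intro1} and \eqref{eq:intro2} hold for every $\xi\in\C^*$, with $K=K_{\mathbf1}$.
\item Let $t_{N,j}$ be the coefficient of $\xi^j$ in $\Tr_N^\xi(\Gamma_N)$. If no $m\in\cB$ has $\br(m)=|j|$, then $t_{N,j}=0$ for all $N$. Otherwise $t_{N,j}>0$ for large $N$, and
\[
\lim_{N\to\infty}\frac{2\pi}N\log t_{N,j}=\max\{\Vol(2\pi m)\,|\,m\in\cB,\ \br(m)=|j|\}.
\]
This is the largest volume of a branched packing with Euler number $\pm(2g-2-|j|)$.
\end{enumerate}
\end{thm}
The proof is given after Proposition \ref{thm:laplace}.

\subsection{Lattice sums}
For $\alpha$ in the interior of $\cO$ put
\[
\mathfrak a(\alpha)=\prod_{\pm,\pm}\Bigl(2\cos\frac{\alpha_1\pm\alpha_2\pm\alpha_3}2\Bigr)^{-1/4}.
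\]

\begin{lemma}\label{thm:stirling}
Let $\nu$ be an exponent of $\Psi$ and $\alpha=2\pi\nu/N$. Then, uniformly in $\nu$, $\log c(\nu)=N\cV(\alpha)/\pi+O(\log N)$. For $\alpha$ in a compact subset of the interior of $\cO$,
\[
c(\nu)=N^{-2}\,\mathfrak a(\alpha)\,e^{N\cV(\alpha)/\pi}\,(1+O(1/N)).
\]
\end{lemma}
\emph{Proof}: In \eqref{eq:c} we may replace $[k]!$ by $(k)!=\prod_{j=1}^k2\sin(\pi j/N)$. We have $(h)!=\sqrt N$. For $0<t\leq N/2$, the second derivative of $\log\sin(\pi t/N)$ is $O(t^{-2})$. The midpoint rule for $j=k+1,\dots,h$ therefore gives
\[
\log(k)!=\frac12\log N-\frac N\pi\Lambda\Bigl(\frac{\pi(k+1/2)}N\Bigr)+O\Bigl(\frac1{k+1}\Bigr),\qquad0\leq k\leq h.
\]
For the eight values of $k$ in \eqref{eq:c}, the argument of $\Lambda$ is $\frac14(\pi\pm\alpha_1\pm\alpha_2\pm\alpha_3)+\frac\pi{4N}$. Removing the shift $\pi/4N$ changes the exponent by $O(\log N)$. In the interior it produces the factor $\mathfrak a(\alpha)(1+O(1/N))$. $\Box$

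Consider the lattice of those $\nu\in(\Z^3)^V$ whose three entries at each vertex have even sum. Since the dual triangulation is connected, $\partial$ maps it onto the vectors of even sum in $\Z^F$. Let $L$ be the kernel, of rank $3|V|-|F|$. For the packing with cone angles $\Theta$ put
\[
\kappa(\Theta)=\det\bigl(-2\cV''(\alpha)|_L\bigr)^{-1/2}\prod_v\mathfrak a(\alpha_v),
\]
where the determinant is taken in a basis of $L$. The constant in the theorem is
\begin{equation}\label{eq:K}
K_m=\kappa(2\pi m)\prod_f2\sinh\ell_f=\kappa(2\pi m)\prod_f\frac2{\sinh r_f}.
\end{equation}

For $\nu\in(\Z^3)^V$ write $c(\nu)=\prod_vc(\nu_v)$, with $c=0$ outside the support of $\Psi$. For fixed $p\in(\Z^3)^V$ let
\[
\Psi_p(x)=\sum_\nu c(\nu)\,q^{p\cdot\nu}x^{\partial\nu}.
\]
This is the product $\prod_v\Psi$ with its arguments multiplied by the powers $q^p$.

\begin{prop}\label{thm:laplace}
Let $\beta=\beta(N)\in\Z^F$ be such that $\Theta_N=2\pi\beta/N$ tends to an admissible $\Theta$, with packing data $\alpha,\ell$. Let $U_N$ be holomorphic on $\{|x_f|>1,\,f\in F\}$. Assume that $U_N\to U$ locally uniformly, and that $U_N(-x)=(-1)^{\sum\beta_f}U_N(x)$. Then the coefficient of $x^\beta$ in the Laurent series of $U_N\Psi_p$ equals
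\[
N^{-(|V|+|F|)/2}\,e^{N\Vol(\Theta_N)/2\pi}\bigl(\kappa(\Theta)\,U(e^\ell)\,e^{ip\cdot\alpha/2}+o(1)\bigr).
\]
\end{prop}
\emph{Proof}: Let $\alpha_N,\ell_N$ be the packing data of $\Theta_N$, and put
\[
G(\nu)=N^{2|V|}e^{-N\Vol(\Theta_N)/2\pi}\,c(\nu)\,e^{\ell_N\cdot(\partial\nu-\beta)},\qquad y=\frac{\nu-N\alpha_N/2\pi}{\sqrt N}.
\]
By Lemma \ref{thm:stirling} and \eqref{eq:concave}, we have $G(\nu)\leq Ce^{-|y|^2}$ with $C$ independent of $N$ and $\nu$. Here we use the second estimate of the Lemma when $2\pi\nu/N$ is near $\alpha$, and the first one elsewhere. For bounded $y$ and $\nu$ of the right parity, Taylor's formula gives
\[
G(\nu)\,q^{p\cdot\nu}=e^{ip\cdot\alpha/2}\,e^{2\pi\cV''(\alpha)(y,y)}\prod_v\mathfrak a(\alpha_v)+o(1).
\]

Write $U_N=\sum_\lambda u_N(\lambda)x^\lambda$. The coefficient in question is
\[
N^{-2|V|}e^{N\Vol(\Theta_N)/2\pi}\sum_\lambda u_N(\lambda)e^{\ell_N\cdot\lambda}\sum_{\partial\nu=\beta-\lambda}G(\nu)\,q^{p\cdot\nu}.
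\]
If $u_N(\lambda)\neq0$, then $\beta-\lambda$ has even sum. As $h|V|$ is even, the $\nu$ of the right parity in the inner sum then form a coset of $L$.

Divided by $N^{(3|V|-|F|)/2}$, the inner sum is bounded uniformly in $N$ and $\lambda$. For fixed $\lambda$ it is a Riemann sum for a Gaussian integral, and tends to $\kappa(\Theta)e^{ip\cdot\alpha/2}$. Since all $\ell_f>0$, Cauchy's estimates give $|u_N(\lambda)|e^{\ell_N\cdot\lambda}\leq Ce^{-\delta|\lambda|}$ for some $\delta>0$. Finally, $\sum_\lambda u_N(\lambda)e^{\ell_N\cdot\lambda}$ tends to $U(e^\ell)$. The statement follows by dominated convergence. $\Box$

\subsection{Proof of Theorem \ref{thm:main}}
(1). Each term of \eqref{eq:Omega} has the form $U_N\Psi_p$, where the poles of $U_N$ in $(\C^*)^F$ lie on the sets $|x_f|=1$. We apply Proposition \ref{thm:laplace} with $\beta=Nm$. The parity condition holds because $\br(m)$ is even. The total power of $N$ is $1-g-(|V|+|F|)/2=-|E|/2$.

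It remains to sum the limits $U(e^\ell)e^{ip\cdot\alpha/2}$ over $\eps$. The bases contribute $\prod_f2\sinh\ell_f$, which accounts for \eqref{eq:K}. The other pieces are in bijection with the arcs: a piece corresponds to the arc on its boundary which separates it from the base.

For an arc $j$ in the face $f$, put $\ell_j=\ell_f$ and $r_j=r_f$. Let $\omega_j$ be the sum of the angles at the corners of $f$ which $j$ separates from the base. There are two cases.
\begin{itemize}
\item The base is to the left of $j$. Then the monomials at these corners are multiplied by $q^{\eps_j}$, and the arc contributes the phase $-i\eps_je^{i\eps_j\omega_j/2}$.
\item The base is to the right of $j$. Then they are multiplied by $q^{-\eps_j}$. The corresponding piece is black and is counted in $\beta_0$, so the phase is $i\eps_je^{-i\eps_j\omega_j/2}$.
\end{itemize}
In both cases the phase is $e^{i\eps_j\tau_j/2}$, where $\tau_j=\omega_j-\pi$ and $\tau_j=\pi-\omega_j$, respectively. In the limit $w_j=e^{\eps_j\ell_j}$, so the sum to be computed is
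\begin{equation}\label{eq:hol}
\sum_\eps\prod_je^{i\eps_j\tau_j/2}\,\frac{\cosh\frac12(\eps_j\ell_j+\eps_{j^+}\ell_{j^+})}{\sqrt{\sinh\ell_j\sinh\ell_{j^+}}}.
\end{equation}
By \eqref{eq:ell}, the fraction is $\cosh\frac12(r_j+r_{j^+})$ if $\eps_j=\eps_{j^+}$, and $\sinh\frac12(r_j+r_{j^+})$ otherwise. Thus \eqref{eq:hol} is the product over the components of $\gamma$ of
\[
\mathrm{tr}\prod_j\begin{pmatrix}e^{i\tau_j/2}&0\\0&e^{-i\tau_j/2}\end{pmatrix}
\begin{pmatrix}\cosh\frac{r_j+r_{j^+}}2&\sinh\frac{r_j+r_{j^+}}2\\[2pt]\sinh\frac{r_j+r_{j^+}}2&\cosh\frac{r_j+r_{j^+}}2\end{pmatrix}.
\]

In $SU(1,1)\cong SL_2(\R)$, the first matrix turns a unit tangent vector by $\tau_j$. The second moves it forward by $r_j+r_{j^+}$. Now deform the component, without crossing the centers, so that it runs along the edges of the dual triangulation. These edges have lengths $r_j+r_{j^+}$, and between consecutive edges the curve turns left by $\tau_j$. Hence \eqref{eq:hol} equals $\langle\gamma\rangle_m$.\\
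(2). The set $\cB$ is finite and contains $\mathbf1$, and $\chi_1=1$. By Proposition \ref{thm:packing}, every other $m\in\cB$ has strictly smaller volume. Now apply \eqref{eq:exact}, part (1) and \eqref{eq:geod}.\\
(3). The coefficient of $\xi^j$ in $\prod_f\chi_{m_f}(\xi)$ vanishes unless $\br(m)-|j|$ is even and non-negative. It equals 1 when $\br(m)=|j|$. If $m\in\cB$ contributes and $\br(m)>|j|$, then lowering some entries of $m$ gives $m'\in\cB$ with $\br(m')=|j|$ and larger volume. The constants $K_m$ are positive, so the leading terms do not cancel. $\Box$

\subsection{Several punctures}
Let $\Sigma$ now have any genus. Mark the centers of the faces in a set $P\subset F$, and attach to them odd integers $0<\mu_f<N$. Multiply each term of \eqref{eq:def} by $\prod_{f\in P}\chi_{\mu_f}(x_{R(f)})$, where $R(f)$ is the region containing the marked point.

The proof of Proposition \ref{thm:cyclic} shows that this defines a trace $\Tr_N^{\xi,\mu}$ on the skein algebra of the punctured surface. Up to a constant, its terms are those of the series of \cite{RS} for the conjugacy classes with eigenvalues $q^{\pm\mu_f}$. The boundary holonomies turn into cone angles.

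\begin{thm}\label{thm:punct}
Suppose that $\mu_f/N\to t_f\in(0,1)$ for $f\in P$, and put $t_f=0$ for $f\notin P$. If $\Theta_f=2\pi(1-t_f)$ is admissible, then for every $\xi\in\C^*$
\[
\lim_{N\to\infty}\frac{2\pi}N\log\bigl|\Tr_N^{\xi,\mu}(\Gamma_N)\bigr|=\Vol(\Theta).
\]
\end{thm}
\emph{Proof}: Proposition \ref{thm:statesum} holds with $\{x_f\}$ replaced by $\{x_f^{\mu_f}\}$ for $f\in P$. As in the first step of the proof of Theorem \ref{thm:exact}, we obtain a sum over a bounded set of $m\in\Z_{\geq1}^F$.

Expand $\prod_{f\in P}\{x_f^{\mu_f}\}$. To the term with $m=\mathbf1$ and the monomial $\prod x_f^{\mu_f}$ we apply Proposition \ref{thm:laplace}. Here $\beta_f=N-\mu_f$ on $P$, $\beta_f=N$ elsewhere, and $U=\prod_{f\notin P}\{x_f\}$. This term has the stated growth rate.

In every other term, the vector $2\pi\partial\nu/N-\Theta$ has all entries at least $-o(1)$, and one entry bounded below by a positive constant. By Lemma \ref{thm:stirling} and \eqref{eq:concave}, these terms are exponentially smaller. $\Box$

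\subsection{Links}
An argument of van der Veen \cite{vdV} converts graphs into links. Suppose that a hyperbolic graph $\Gamma$ has a perfect matching. Unzip each matched edge into two parallel strands, and encircle the pair by two parallel rings. This gives a link $\mathcal L\subset\Sigma\times[0,1]\subset\Sigma\times S^1$. Denote by $\mathcal L_N$ this link with the blackboard framing and with all components colored by $n$.

\begin{cor}
The sequence $\frac{2\pi}N\log|\Tr_N^\xi(\mathcal L_N)|$ converges to the volume of the hyperbolic part of $\Sigma\times S^1\setminus\mathcal L$.
\end{cor}
\emph{Proof}: For generic $q$, a ring acts on the summand of color $k=0,2,\dots,2n$ of the two strands by $[N(k+1)]/[k+1]$. At our root of unity this tends to $N$ for $k=n$, and to 0 otherwise.

The projections onto the summands are Lagrange interpolation polynomials in the Casimir operator. Its eigenvalues $q^{k+1}+q^{-k-1}$ collide only in the pairs $\{k,2n-k\}$, and only to first order. So the projections have at most simple poles. Two rings therefore act as $N^2$ times the projection for $k=n$. By \eqref{eq:root} and \eqref{eq:theta}, $\Delta_n/\theta(n,n,n)$ tends to 1. Thus $\mathcal L_N=N^{|V|}\Gamma_N$.

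Gluing the geodesic boundary components of $\Sigma\times S^1\setminus\Gamma$ in matched pairs gives the complement of the link with single rings. Doubling the rings adds only Seifert pieces. $\Box$

\section{Conclusion}\label{sec:conclusion}

The terms of the trace of \cite{RS,BFK} carry two geometries. Near $q=1$ they give the Riemann--Roch numbers of the compact moduli space. At $q=e^{\pi i/N}$, paired with the elements $\Gamma_N$, they give hyperbolic structures on $\Sigma$.

By a theorem of Brooks \cite{Br}, the hyperbolic surfaces which carry a circle packing with triangular interstices are dense in Teichm\"uller space. The graph dual to such a packing is hyperbolic. Theorem \ref{thm:main} and a diagonal argument thus give the following.

\begin{cor}
For every point $X$ of the Teichm\"uller space of $\Sigma$ and every $\xi\in\C^*$, there are graphs $\Gamma^{(k)}$ and odd integers $N_k\to\infty$ such that for all even multicurves $\gamma$
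\[
\lim_{k\to\infty}\frac{\Tr_{N_k}^\xi(\Gamma^{(k)}_{N_k}\gamma)}{\Tr_{N_k}^\xi(\Gamma^{(k)}_{N_k})}=\prod_{c\subset\gamma}2\cosh\frac{\len_X(c)}2.
\]
\end{cor}
These limits determine $X$, since two parallel copies of any curve form an even multicurve.

We have not proved the volume conjecture for knots in $S^3$, and we do not address the conjecture of \cite{RS} on the characteristic class. Our method requires that no two strands of color $N-1$ cross, since we know no positive expansion like \eqref{eq:Psi} for such a crossing. We expect the result to survive.

\begin{conj}
Let $\mathcal L\subset\Sigma\times[0,1]$ be a link whose complement in $\Sigma\times S^1$ is hyperbolic. Then $\frac{2\pi}N\log|\Tr_N^\xi(\mathcal L_N)|$ converges to the volume of this complement.
\end{conj}

\section{Appendix}\label{sec:appendix}

In this appendix we prove Proposition \ref{thm:statesum}.

\subsection{Recoupling formulas}
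We quote the following formulas from \cite{KL,MV}, for generic $A$. For an admissible triple $(a,b,c)$ put $T=(a+b+c)/2$ and $J=[T-a]!\,[T-b]!\,[T-c]!$. The theta network has the value
\begin{equation}\label{eq:theta}
\theta(a,b,c)=\frac{J^2}{[a]!\,[b]!\,[c]!}\,\vartheta,\qquad\vartheta=\frac{(-1)^T[T+1]!}J.
\end{equation}
Consider a tetrahedral network. Let $T_i,J_i$ belong to its four vertices, and let $B_1,B_2,B_3$ be the half-sums of the colors along its three quadrilaterals. Its value is
\begin{equation}\label{eq:tet}
\Tet=\frac{J_1J_2J_3J_4}{\prod_{\rm edges}[\,\cdot\,]!}\,\mathsf R,\qquad
\mathsf R=\sum_z\frac{(-1)^z[z+1]!}{\prod_i[z-T_i]!\prod_j[B_j-z]!}.
\end{equation}
Finally, crossing the legs $a$ and $1$ of the vertex $(a,1,a+\eps)$ multiplies it by
\begin{equation}\label{eq:twist}
\bigl(\eps A^{1-\eps(a+1)}\bigr)^{\pm1},
\end{equation}
according to the sign of the crossing.

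\subsection{The shadow formula for periodic heights}
The shadow formula of Kirillov--Reshetikhin and Turaev \cite{KR,Tu} concerns integer labels. Our heights lift to integers only locally, so we run its proof one cell at a time.

\emph{Specialization}. Consider a finite family of large integer labels with fixed differences and parities. The expressions below are rational functions of $A$ and of $x=q^{a+1}$, where $a$ is one of the labels. Their denominators are products of factors $[j]$ with $1\leq j\leq n$, and of factors $\{q^jx\}$. An identity valid for all large labels is therefore an identity of rational functions. We may substitute into it our value of $A$ and a height $x$.

We use odd labels for black heights and even labels for white ones. If $t$ differs from $a+1$ by a fixed integer, then the $N$th power of $q^t$ becomes $(-1)^t\xi$. By \eqref{eq:root},
\begin{equation}\label{eq:star}
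\Delta_a=-\frac{\{\xi\}}s\,d(x),\qquad\prod_{j=-h}^h[t+j]=\frac{(-1)^t\{\xi\}}{s^N}.
\end{equation}
The ratio of two heights across a strand of color 1 determines the difference $\pm1$ of their labels. Across $n$ strands it determines a unique even difference in $[-n,n]$.

\emph{Rims}. Take a skein element in a disc, with labels on the boundary intervals. Let $\Rim$ be the value of the planar network obtained by adding the boundary circle, colored by these labels. For heights, we set $\Rim=0$ if the differences around the circle do not add up to zero. We use two standard facts.

(a) Suppose that the element consists of disjoint arcs of color 1. Then $\Rim$ vanishes unless the labels are constant on each region of the disc. In that case, removing outermost arcs one at a time gives
\[
\Rim=\prod_{\rm regions}\Delta_a\prod_{\rm arcs}\frac{\theta(a,a',1)}{\Delta_a\Delta_{a'}}.
\]

(b) Suppose that $n$ consecutive endpoints come out of a Jones--Wenzl idempotent, and that the adjacent labels are $\mathbf a=(a_0,\dots,a_n)$. Merging them into one endpoint of color $n$ extracts a factor $\mathsf c(\mathbf a)$. Up to sign, it is a product of ratios of factors $[a_0+j]$. Orthogonality of the fusion basis gives
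\[
\sum_{a_1,\dots,a_{n-1}}\mathsf c(\mathbf a)^2\,\frac{\Delta_{a_1}\cdots\Delta_{a_{n-1}}}{\prod_{i=1}^n\theta(a_{i-1},a_i,1)}=\frac1{\theta(a_0,a_n,n)}.
\]

Now cut $\Sigma$ into the cells dual to $\Gamma\cup\gamma$. There is one cell for each vertex of $\Gamma$ and one for each crossing. Their corners lie in the pieces, and each side crosses one segment of $\Gamma\cup\gamma$. Double the idempotents so that every cell has one on each leg of color $n$. Expand the content of each cell into crossingless diagrams.

For each resulting diagram, (a) and the additivity of $\eu$ rewrite $\sum\prod\Delta^{\eu}$ as a sum over heights on the sides of the cells. The weight is $\Rim$ for each cell and $\theta^{-1}$ for each point where a strand meets a side. It is $\Delta$ for each piece, and for each interval of a side between two consecutive strands.

This expression is linear in the content of each cell, so we may undo the expansion and apply (b). The involution $x\mapsto-x$ exchanges the two checkerboard colorings and accounts for the factor $\frac12$ in \eqref{eq:def}. We obtain
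\begin{equation}\label{eq:shadow}
\Tr_N^\xi(\Gamma_N\gamma)=N^{g-1}\Bigl(\frac s{\{\xi\}}\Bigr)^{2-2g}\sum\ \prod_{\rm pieces}\Delta\prod_{\rm segments}\theta^{-1}\prod_{\rm cells}\Rim.
\end{equation}
The sum is over $x_f^N=\xi$ and over the signs $\eps_j$, as in \S\ref{sec:statesum}.

The rim of a vertex is a tetrahedral network. At a crossing, slide the strand of $\gamma$ across the black part of the rim to the outside. This leaves a tetrahedral network and two factors \eqref{eq:twist} with opposite exponents.

The prefactors in \eqref{eq:theta} and \eqref{eq:tet} cancel in \eqref{eq:shadow}. Indeed, to a side of a cell, traversed counterclockwise from the label $a$ to the label $b$, assign the factor $J/[a]!$. It is finite and non-zero, and depends only on the two heights. The two cells at a side traverse it in opposite directions, so their factors cancel $J^2/[a]![b]!$ in $\theta$. What is left is $[h]!^{3|V|}[n]!^{|E|-3|V|}=1$. Thus we may replace $\theta$ by $\vartheta$ and $\Tet$ by $\mathsf R$.

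\subsection{The local weights}
Write the labels as $a=2u-1$, so that $x=q^{2u}$.

\emph{Segments}. For a segment of $\Gamma$, formulas \eqref{eq:root} and \eqref{eq:star} give
\begin{equation}\label{eq:edge}
\vartheta=\frac{(-1)^{u+u'+h-1}\prod_{j=-h}^h[u+u'+j]}{[h+u-u']!\,[h-u+u']!}=-\frac{\{\xi\}}{sN}.
\end{equation}
For an arc $j$ of $\gamma$ the label on the left is odd, and
\begin{equation}\label{eq:arc}
\vartheta=\eps_j\{x_j\}\{x_j'\}/s^2.
\end{equation}

\emph{Vertices}. The half-sums at the four vertices of the tetrahedron are $3h$ and $u_i+u_j+h-1$. Those along the quadrilaterals are $u_i+u_j+2h-1$. Put $t=z-h+1$ and $k_{ij}=t-u_i-u_j$. Then
\[
\mathsf R=\sum_t(-1)^{t+h-1}\prod_{l=-2h}^h[t+l]\ \prod_{i<j}\frac1{[k_{ij}]!\,[h-k_{ij}]!},
\]
where the sum is over those $t$ for which all $k_{ij}\in[0,h]$.

Let $\psi(y)=\prod_{l=1}^h\{q^ly\}$. The factors with $|l|\leq h$ are given by \eqref{eq:star}. Since $q^N=-1$, those with $l<-h$ give $(-1)^h\psi(q^t)/s^h$. By \eqref{eq:root},
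\[
\frac1{[k]!\,[h-k]!}=\frac{[h+k]!}{[k]!\,[n]!}=\frac{\psi(q^k)}{s^h[n]!}.
\]
Therefore
\[
\mathsf R=\frac{(-1)^{h+1}\{\xi\}}{sN^3}\sum_t\psi(q^t)\prod_{i<j}\psi(q^{t-u_i-u_j}).
\]

The summand is a Laurent polynomial in $Y=q^{2t}$ and the $x_i$, and its exponents of $Y$ lie in $[-2h,2h]$. We may extend the sum to all $N$ solutions of $Y^N=\xi^2$. Indeed, $\psi(q^k)$ vanishes unless $k$ is congruent modulo $N$ to an element of $[0,h]$. So a non-zero term has $Y=q^{2k_{ij}}x_ix_j$ with all $k_{ij}\in[0,h]$.

The differences of these $k_{ij}$ lie in $[-h,h]$, so they are the differences of the $u_i$ prescribed by the heights. In particular, the latter add up to zero around the cell. If they do not, the extended sum vanishes, as $\Rim$ does.

Since $2h<N$, the extended sum is $N$ times the constant term in $Y$. The $q$-binomial theorem reads
\[
\psi(y)=\sum_{k=0}^h(-1)^{h-k}\qb hk\,(A^{h+1}y)^{2k-h}.
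\]
In the constant term the four indices add up to $2h$, so the signs and the powers of $A$ cancel. What remains is \eqref{eq:Psi}, and hence
\begin{equation}\label{eq:vertex}
\mathsf R=\frac{(-1)^{h+1}\{\xi\}}{sN^2}\,\Psi(x_1,x_2,x_3).
\end{equation}

\emph{Crossings}. At the crossing between the arcs $j$ and $j^+$, let the black labels be $2u-1$ and $2u'-1$. Put $\eps=\eps_j$ and $\eps'=\eps_{j^+}$. The sum \eqref{eq:tet} has a single term. With $\vartheta$ as in \eqref{eq:edge}, the ratio $\mathsf R/\vartheta$ equals
\[
-[u+u'+h+1],\qquad[u+u'-h-1],\qquad[h+u'-u],\qquad[h+u-u']
\]
for $(\eps,\eps')=(+,+),(-,-),(+,-),(-,+)$, respectively. The last two values vanish exactly when the labels around the cell fail to close up. As $q^h=i/A$, all four cases are given by
\[
\frac{\mathsf R}\vartheta=-\frac is\,\eps\eps'\bigl(Aq^{\eps u+\eps'u'}+A^{-1}q^{-\eps u-\eps'u'}\bigr).
\]

The two factors \eqref{eq:twist} multiply to $\eps\eps'q^{\pm(\eps'u'-\eps u)}$. The sign in the exponent is the same at all crossings, and depends only on whether $\gamma$ lies above or below $\Gamma$. By Proposition \ref{thm:cyclic} we may take it to be $+$. So the weight of a crossing is
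\begin{equation}\label{eq:crossing}
-\frac is\,(w_{j^+}+w_j^{-1})\,\vartheta.
\end{equation}

\subsection{Proof of Proposition \ref{thm:statesum}}
Let $k$ be the number of arcs. There are $k$ crossings, $|E|+k$ segments of $\Gamma$ and $|F|+k$ pieces. A piece has $\Delta=-\{x_R\}/s$ if it is black, and $\Delta=\{x_R\}/s$ if it is white.

Substitute \eqref{eq:edge}--\eqref{eq:crossing} into \eqref{eq:shadow}, and recall that $|V|$ is even. We get $\sum_x\Omega_\gamma(x)$ multiplied by
\[
N^{g-1}\Bigl(\frac s{\{\xi\}}\Bigr)^{2-2g}\Bigl(-\frac1s\Bigr)^{|F|}\Bigl(-\frac{sN}{\{\xi\}}\Bigr)^{|E|}\Bigl(\frac{\{\xi\}}{sN^2}\Bigr)^{|V|}.
\]
Since $|V|-|E|+|F|=2-2g$ and $|E|=3|V|/2$, this constant is $N^{1-g}(N\{\xi\})^{-|F|}$. $\Box$

\begin{thebibliography}{99}

\bibitem{Ba} J. W. Barrett, \emph{Geometrical measurements in three-dimensional quantum gravity}, Internat. J. Modern Phys. A \textbf{18} (2003), suppl., 97--113.

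\bibitem{BCGP} C. Blanchet, F. Costantino, N. Geer, B. Patureau-Mirand, \emph{Non-semi-simple TQFTs, Reidemeister torsion and Kashaev's invariants}, Adv. Math. \textbf{301} (2016), 1--78.

\bibitem{BS} P. Bowers, K. Stephenson, \emph{A branched Andreev--Thurston theorem for circle packings of the sphere}, Proc. London Math. Soc. \textbf{73} (1996), 185--215.

\bibitem{Br} R. Brooks, \emph{Circle packings and co-compact extensions of Kleinian groups}, Invent. Math. \textbf{86} (1986), 461--469.

\bibitem{BFK} D. Bullock, C. Frohman, J. Kania-Bartoszy\'nska, \emph{The Yang--Mills measure in the Kauffman bracket skein module}, Comment. Math. Helv. \textbf{78} (2003), 1--17.

\bibitem{CZ} Q. Chen, S. Zhu, \emph{On the asymptotic expansions of various quantum invariants I}, preprint (2023).

\bibitem{CL} B. Chow, F. Luo, \emph{Combinatorial Ricci flows on surfaces}, J. Differential Geom. \textbf{63} (2003), 97--129.

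\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Un principe variationnel pour les empilements de cercles}, Invent. Math. \textbf{104} (1991), 655--669.

\bibitem{Co} F. Costantino, \emph{Coloured Jones invariants of links and the volume conjecture}, J. London Math. Soc. \textbf{76} (2007), 1--15.

\bibitem{CGP} F. Costantino, N. Geer, B. Patureau-Mirand, \emph{Quantum invariants of 3-manifolds via link surgery presentations and non-semi-simple categories}, J. Topol. \textbf{7} (2014), 1005--1053.

\bibitem{CGV} F. Costantino, F. Gu\'eritaud, R. van der Veen, \emph{On the volume conjecture for polyhedra}, Geom. Dedicata \textbf{179} (2015), 385--409.

\bibitem{FK} C. Frohman, J. Kania-Bartoszy\'nska, \emph{Shadow world evaluation of the Yang--Mills measure}, Algebr. Geom. Topol. \textbf{4} (2004), 311--332.

\bibitem{Ka} R. Kashaev, \emph{The hyperbolic volume of knots from the quantum dilogarithm}, Lett. Math. Phys. \textbf{39} (1997), 269--275.

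\bibitem{KL} L. Kauffman, S. Lins, Temperley--Lieb Recoupling Theory and Invariants of 3-Manifolds, Ann. of Math. Studies \textbf{134}, Princeton University Press (1994).

\bibitem{KR} A. N. Kirillov, N. Reshetikhin, \emph{Representations of the algebra $U_q(sl(2))$, $q$-orthogonal polynomials and invariants of links}, Infinite-dimensional Lie algebras and groups, World Scientific (1989), 285--339.

\bibitem{La} M. Lackenby, \emph{The volume of hyperbolic alternating link complements}, with an appendix by I. Agol and D. Thurston, Proc. London Math. Soc. \textbf{88} (2004), 204--224.

\bibitem{LMSWY} T. Liu, S. Ming, X. Sun, B. Wu, T. Yang, \emph{Turaev--Viro invariant from $U_q\mathfrak{sl}(2;\R)$}, preprint (2025).

\bibitem{MV} G. Masbaum, P. Vogel, \emph{3-valent graphs and the Kauffman bracket}, Pacific J. Math. \textbf{164} (1994), 361--381.

\bibitem{MWYY} Y. Meng, B. Wu, T. Yang, Y. Yang, \emph{On the volume conjectures for Dehn-filled 3-manifolds along fundamental shadow link complements with big volume}, arXiv:2611.08517.

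\bibitem{MWY} Y. Meng, B. Wu, Y. Yang, \emph{On the Chen--Yang volume conjecture for one-edge 3-manifolds with geodesic boundary}, arXiv:2611.39989.

\bibitem{MM} H. Murakami, J. Murakami, \emph{The colored Jones polynomials and the simplicial volume of a knot}, Acta Math. \textbf{186} (2001), 85--104.

\bibitem{Pa} V. Pasquier, \emph{Two-dimensional critical systems labelled by Dynkin diagrams}, Nuclear Phys. B \textbf{285} (1987), 162--172.

\bibitem{Ri} I. Rivin, \emph{Euclidean structures on simplicial surfaces and hyperbolic volume}, Ann. of Math. \textbf{139} (1994), 553--580.

\bibitem{RS} Ph. Roche, A. Szenes, \emph{Trace functionals on non-commutative deformations of moduli spaces of flat connections}, Adv. Math. \textbf{168} (2002), 133--192.

\bibitem{Sh} C. Shen, \emph{The Chen--Yang volume conjecture for long integral fillings of fundamental shadow links}, arXiv:2609.11839.

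\bibitem{Th} W. Thurston, The Geometry and Topology of Three-Manifolds, lecture notes, Princeton University (1980).

\bibitem{Tu} V. Turaev, Quantum Invariants of Knots and 3-Manifolds, de Gruyter (1994).

\bibitem{Us} A. Ushijima, \emph{A volume formula for generalised hyperbolic tetrahedra}, Non-Euclidean geometries, Springer (2006), 249--265.

\bibitem{vdV} R. van der Veen, \emph{The volume conjecture for augmented knotted trivalent graphs}, Algebr. Geom. Topol. \textbf{9} (2009), 691--722.

\bibitem{Ya} T. Yang, \emph{A relative version of the Turaev--Viro invariants and the volume of hyperbolic polyhedral 3-manifolds}, J. Topol. \textbf{16} (2023).

\end{thebibliography}

\end{document}
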